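\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{PLC}{$p$-adic Littlewood Conjecture}
\newtheorem*{thmBBEK}{Theorem BBEK}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmHKL}{Theorem HKL}
\newtheorem*{thmR}{Theorem R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\PP}{\mathbf P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}

\title{On the pattern complexity of a putative counterexample\\ to the $p$-adic Littlewood conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

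\begin{document}
\maketitle

\begin{abstract}
Badziahin, Bugeaud, Einsiedler and Kleinbock showed that the number of blocks of length $n$ in the continued fraction of a counterexample to the $p$-adic Littlewood conjecture grows subexponentially, and exceeds $n$ by a quantity tending to infinity. We count instead the patterns read through $n$ arbitrary positions, and obtain an exponential lower bound. If no two partial quotients of a counterexample differ by $1$, then its maximal pattern complexity is at least $2^n$ for every $n$. On two letters this is the largest possible value. The same bound holds for every counterexample once the parities of the numerators and denominators of the convergents are recorded along with the partial quotients. We also prove the conjecture for every real number whose expansion contains all the prefixes of a rank one word, or of a Toeplitz word with separated holes.
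\end{abstract}

{\small\noindent 2020 \emph{Mathematics Subject Classification}: 11J04, 11J61, 11J70, 37B10, 68R15.\\
\emph{Keywords}: Littlewood conjecture, continued fractions, maximal pattern complexity, tame subshifts.}

\section{Introduction}

Write $\|\cdot\|$ for the distance to the nearest integer. Littlewood's conjecture predicts that the products $q\,\|q\alpha\|\,\|q\beta\|$, $q\ge1$, take arbitrarily small values, whatever the real numbers $\alpha$ and $\beta$. De Mathan and Teuli\'e \cite{MT} replaced the last factor by a $p$-adic absolute value.

\begin{PLC}
For all real numbers $\alpha$ and all primes $p$,
\begin{equation}\label{plc}
\inf_{q\ge1}\; q\cdot\|q\alpha\|\cdot|q|_p=0 .
\end{equation}
\end{PLC}

The exceptions form a set of Hausdorff dimension zero \cite{EK}. If this set is not empty, a lower bound for its size is given in \cite{BPZ}. The analogue over function fields is false in every odd characteristic \cite{LS}.

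A counterexample $\alpha=[a_0;a_1,a_2,\ldots]$ is badly approximable, so $\mathbf a=a_1a_2\ldots$ is a word on a finite alphabet. Let $P(n,\mathbf w)$ be the number of distinct blocks of length $n$ in a word $\mathbf w$, and put $P(n,\alpha)=P(n,\mathbf a)$. Our starting point is the following result of Badziahin, Bugeaud, Einsiedler and Kleinbock \cite{BBEK}.

\begin{thmBBEK}
If $(\alpha,p)$ does not satisfy \eqref{plc}, then no tail of $\mathbf a$ is recurrent, and
\[
\lim_{n\to\infty}\frac{\log P(n,\alpha)}{n}=0,\qquad
\lim_{n\to\infty}\bigl(P(n,\alpha)-n\bigr)=+\infty .
\]
\end{thmBBEK}

Badziahin \cite{Ba} extended the lower bound to limit words. A \emph{limit word} of $\alpha$, or of $\mathbf a$, is a two-sided word $x=(x_i)_{i\in\Z}$ each of whose blocks occurs infinitely often in $\mathbf a$. For badly approximable $\alpha$, the limit words form a non-empty compact set $\Omega(\alpha)$, invariant under the shift $\sigma$ given by $(\sigma x)_i=x_{i+1}$. Hence $\Omega(\alpha)$ contains a \emph{minimal subshift}, that is, a non-empty closed invariant set $X$ in which every orbit is dense. Let $\mathcal G_n(X)$ be the bipartite graph on two copies of the set of blocks of length $n$ of $X$, in which $U$ in the first copy is joined to $U'$ in the second when $UU'$ is a block of $X$.

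\begin{thmB}
Assume that $(\alpha,p)$ does not satisfy \eqref{plc}, and let $X\subset\Omega(\alpha)$ be a minimal subshift. Then $P(n,x)-n\to\infty$ for $x\in X$, and the number of connected components of $\mathcal G_n(X)$ is unbounded.
\end{thmB}

Periodic limit words had been excluded earlier by Bugeaud, Drmota and de Mathan \cite{BDM}. For restrictions on the base $p$ expansion of a counterexample, see \cite{BKN}.

In this paper we measure complexity by the maximal pattern complexity of Kamae and Zamboni, and we prove lower bounds of size $2^n$ (Theorems \ref{main} and \ref{parity}). They rest on two facts. First, a word in a minimal subshift $X\subset\Omega(\alpha)$ of a counterexample can hardly ever be altered in finitely many places without leaving $X$ (Corollary \ref{local}). Second, an infinite minimal subshift which admits no such alteration has an infinite set of positions that can be filled freely (Theorem \ref{comb}). The results are stated in Section 2, and a stronger form involving Lagrange constants is given in Section 3. Sections 4 to 6 contain the proofs. Standard properties of continued fractions are used freely, and $p_n/q_n$ denotes the $n$-th convergent of $\alpha$.

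\section{New results on the $p$-adic Littlewood conjecture}

\subsection{Low pattern complexity case}

The following notion comes from \cite{KZ}.

\begin{definition}
Let $\mathbf w$ be a one-sided or two-sided infinite word on a finite alphabet. Its maximal pattern complexity is
\[
P^*(n,\mathbf w)=\max_{0=t_1<\cdots<t_n}\ \mathrm{Card}\,\{w_{\ell+t_1}w_{\ell+t_2}\ldots w_{\ell+t_n}:\ \ell \text{ a position of }\mathbf w\}.
\]
For a badly approximable number $\alpha$ we put $P^*(n,\alpha)=P^*(n,\mathbf a)$.
\end{definition}

Sturmian words have $P^*(n,\mathbf w)=2n$. So do the codings of irrational rotations by two intervals and the aperiodic simple Toeplitz words; see \cite{KZ,LPS}. Our main result only asks for $P^*$ to fall below $2^n$ once.

\begin{theorem}\label{main}
Let $\alpha$ be a badly approximable number, no two of whose partial quotients $a_1,a_2,\ldots$ differ by $1$. If
\[
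P^*(n,\alpha)<2^n\quad\text{for some } n\ge1,
\]
then \eqref{plc} holds for every prime $p$. More generally, this conclusion holds for every badly approximable $\alpha$ having a limit word $x$ such that no two letters of $x$ differ by $1$ and $P^*(n,x)<2^n$ for some $n$.
\end{theorem}

If the partial quotients of a counterexample take two values $a,b$ with $|a-b|\ge2$, it follows that $P^*(n,\alpha)=2^n$ for all $n$. The restriction on the letters disappears if the word carries a little more information.

\begin{theorem}\label{parity}
Let $\alpha$ be badly approximable, and let $\mathbf b$ be the word whose $k$-th letter is
\[
b_k=(a_k,\ p_k\bmod 2,\ q_k \bmod 2).
\]
If $P^*(n,\mathbf b)<2^n$ for some $n\ge1$, then \eqref{plc} holds for every prime $p$.
\end{theorem}

\subsection{Local alterations of limit words}

No restriction on the letters is made in this subsection. For a finite word $W=w_1\ldots w_m$ of positive integers, put
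\[
M(W)=\begin{pmatrix}w_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}w_m&1\\1&0\end{pmatrix},
\]
the empty word giving the identity. For a two-sided word $x$, put $M_k(x)=M(x_1\ldots x_k)$.

Let $X$ be a minimal subshift. Each $x\in X$ defines an edge of $\mathcal G_n(X)$, which joins $x_{-n+1}\ldots x_0$ to $x_1\ldots x_n$. We write $x\sim y$ if, for every $n$, the edges defined by $x$ and $y$ lie in the same component. This holds in particular if $x_i=y_i$ for all $i\le0$, or for all $i\ge1$. Let $\Gamma(x)$ be the subgroup of $\GL_2(\Z)$ generated by the matrices
\begin{equation}\label{gens}
M_k(y)M_l(z)^{-1},\qquad\text{where } k,l\ge0,\quad y,z\in X,\quad y\sim x\sim z,\quad \sigma^ky\sim\sigma^lz .
\end{equation}

\begin{theorem}\label{group}
Let $\alpha$ be badly approximable and let $X\subset\Omega(\alpha)$ be a minimal subshift. If $\Gamma(x)$ is infinite for some $x\in X$, then \eqref{plc} holds for every prime $p$.
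\end{theorem}

\begin{corollary}\label{local}
Let $\alpha$ and $X$ be as in Theorem \ref{group}. Let $L$ be a left-infinite word and $R$ a right-infinite word. Then \eqref{plc} holds for every prime $p$ in each of the following cases.
\begin{itemize}
\item[(a)] $X$ contains $LR$ and $LWR$ for a non-empty finite word $W$.
\item[(b)] $X$ contains $LaR$ and $LbR$ for two distinct letters $a,b$.
\item[(c)] $X$ contains $LWR$ and $LW'R$, where $W$ and $W'$ have the same length, their first letters differ by at least $2$, and so do their last letters.
\item[(d)] $X$ contains $LWR$ for four distinct words $W$ of the same length.
\end{itemize}
\end{corollary}

We single out two classical families. A \emph{rank one word} on letters $a\ne b$ is the limit of words $B_k$ defined by
\[
B_0=a,\qquad B_{k+1}=B_k\,b^{s_{k,1}}B_k\,b^{s_{k,2}}\cdots b^{s_{k,r_k}}B_k\qquad(r_k\ge1,\ s_{k,i}\ge0).
\]
Chacon's word is an example. Next, call a residue class modulo $n$ a \emph{hole} of a word $\mathbf w$ if $\mathbf w$ is not constant on it. A word on a finite alphabet is \emph{Toeplitz} if there are integers $n_1\mid n_2\mid\cdots$ such that each position lies outside the holes modulo some $n_k$. It has \emph{separated holes} if the $n_k$ can be chosen so that the least distance between two positions lying in holes modulo $n_k$ tends to infinity. The period doubling word and the regular paperfolding word are examples.

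\begin{corollary}\label{families}
Let $\mathbf w$ be a rank one word, or a Toeplitz word with separated holes, whose letters are positive integers. If every prefix of $\mathbf w$ occurs in the continued fraction of $\alpha$, then \eqref{plc} holds for every prime $p$.
\end{corollary}

\subsection{Comparison with earlier results}

Theorem \ref{group} contains the graph criterion of Theorem B. Indeed, if the number of components is bounded, then $\sim$ has finitely many classes. So $x\sim\sigma^kx$ for some $x\in X$ and $k\ge1$, and $\Gamma(x)$ contains the matrix $M_k(x)$, which has infinite order.

Theorem \ref{main} reaches far into the range left open by the two estimates of Theorem BBEK. For instance, take distinct primes $\ell_1,\ldots,\ell_k$, and let $w_n$ be an even positive integer which encodes the parities of the $\ell_i$-adic valuations of $n$. Each of the $k$ parity sequences is a simple Toeplitz word, so $P^*(n,\mathbf w)\le(2n)^k$. The Chinese remainder theorem gives $P(n,\mathbf w)\ge(n+1)^k$. A long enough block determines its position modulo any given power of $\ell_1$, so the graphs $\mathcal G_n$ have unboundedly many components and Theorem B does not exclude the subshift generated by $\mathbf w$. By Theorem \ref{main}, the conjecture holds for every $\alpha$ whose expansion contains all prefixes of $\mathbf w$, whatever is written between them.

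We do not settle the conjecture. There are words with $P(n,\mathbf w)=O(n)$ and $P^*(n,\mathbf w)=2^n$, such as the Thue--Morse word \cite{KZ}. For the same reason our results give no new lower bound for $P(n,\alpha)$ itself. They concern only the $p$-adic conjecture, whereas the lower bound in \cite{BBEK} also covers the mixed one. Finally, we have not been able to remove the restriction on the letters from Theorem \ref{main}. The obstacle is that $M(W')M(W)^{-1}$ may have finite order, as it does for $W=1\,2$ and $W'=2\,1$.

\section{On the Lagrange constants of the numbers $p^k\alpha$}

For irrational $\beta$, let $c(\beta)=\liminf_{q\to\infty}q\|q\beta\|$ be its Lagrange constant. We call a pair $(\alpha,p)$, with $\alpha$ irrational, \emph{exceptional} if
\begin{equation}\label{exc}
\varepsilon:=\inf_{k\ge0}c(p^k\alpha)>0 .
\end{equation}
Then $\alpha$ is badly approximable. Every counterexample to \eqref{plc} is exceptional, because $q\|qp^k\alpha\|\ge Q\|Q\alpha\||Q|_p$ for $Q=p^kq$. For $p=2$, this condition was studied by Vitorino and Vukusic \cite{VV}. Aka and Gonen Cohen \cite{AG} showed that it fails when $P(n,\alpha)$ grows exponentially. Our arguments use nothing more than \eqref{exc}, and they give more than a count of patterns.

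\begin{definition}
A set $I\subset\Z$ is an independence set of a subshift $X$ if there are letters $a\neq b$ such that every map $I\to\{a,b\}$ is the restriction to $I$ of a word of $X$.
\end{definition}

\begin{theorem}\label{lagrange}
Let $(\alpha,p)$ be exceptional and let $X\subset\Omega(\alpha)$ be a minimal subshift.
\begin{itemize}
\item[(i)] No limit word of $\alpha$ is periodic. In particular, $X$ is infinite.
\item[(ii)] The group $\Gamma(x)$ is finite for every $x\in X$.
\item[(iii)] If no two letters of $X$ differ by $1$, then $X$ has an infinite independence set.
\item[(iv)] Every minimal subshift made of limit words of $\mathbf b$ has an infinite independence set.
\end{itemize}
\end{theorem}

All the results of Section 2 will be deduced from this theorem. They therefore hold with the stronger conclusion $\inf_k c(p^k\alpha)=0$. For counterexamples to \eqref{plc}, assertion (i) is the result of \cite{BDM} mentioned above.

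\section{Limit words and $p$-adic directions}

Throughout this section $(\alpha,p)$ is exceptional and $\varepsilon$ is given by \eqref{exc}. We represent points of $\PP^1(\Q_p)$ by column vectors $v=(v_1,v_2)$ with $\max\{|v_1|_p,|v_2|_p\}=1$. For $z=(r,s)$ we put $z\wedge v=rv_2-sv_1$. To $x\in\Omega(\alpha)$ we attach two irrational numbers and a quadratic form:
\[
\theta^+(x)=[x_1;x_2,x_3,\ldots],\qquad \theta^-(x)=-[0;x_0,x_{-1},\ldots],
\]
\[
f_x(r,s)=\bigl(r-s\theta^+(x)\bigr)\bigl(r-s\theta^-(x)\bigr).
\]

As in \cite[Proposition 4.1]{BBEK} and \cite{Ba}, we follow the points
$u_n=(-q_{n-1},q_n)$ of $\PP^1(\Q_p)$ along the expansion. They satisfy $u_n=M(a_{n+1})u_{n+1}$ in $\PP^1(\Q_p)$. Let $Y$ be the set of pairs $(x,v)$ for which there is a sequence $n_j\to\infty$ such that $u_{n_j}\to v$ and, for each $i\in\Z$, we have $a_{n_j+i}=x_i$ for all large $j$. The set $Y$ is compact, it projects onto $\Omega(\alpha)$, and it is invariant under
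\[
S(x,v)=\bigl(\sigma x,\,M(x_1)^{-1}v\bigr)
\]
and under $S^{-1}$. Thus the fibres $V(x)=\{v:(x,v)\in Y\}$, $x\in\Omega(\alpha)$, are non-empty and compact, and
\begin{equation}\label{equiv}
V(x)=M_k(x)\,V(\sigma^kx)\qquad(k\ge0).
\end{equation}

\begin{proposition}\label{ineq}
For $(x,v)\in Y$ and every non-zero $z\in\Z^2$ we have
\begin{equation}\label{lower}
|f_x(z)|\cdot|z\wedge v|_p\ge\varepsilon .
\end{equation}
In particular, $V(x)$ contains no point of $\PP^1(\Q)$.
\end{proposition}

\begin{proof}
Write $z=(r,s)$, and let $k\ge0$ be any integer with $|z\wedge v|_p\le p^{-k}$. Let $n$ tend to infinity along a sequence defining $(x,v)$, and put $Q_n=rq_n+sq_{n-1}=z\wedge u_n$. Then $p^k$ divides $Q_n$ for large $n$. Also $Q_n/q_n\to r-s\theta^-(x)\ne0$, so $|Q_n|\to\infty$. With $\alpha_{n+1}=[a_{n+1};a_{n+2},\ldots]$ we have
\[
Q_n\alpha-(rp_n+sp_{n-1})=(q_n\alpha-p_n)(r-s\alpha_{n+1}),
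\]
and $|q_n\alpha-p_n|<1/q_n$. Hence the integers $q=|Q_n|/p^k$ tend to infinity and satisfy
\[
q\,\|qp^k\alpha\|\le p^{-k}\,\frac{|Q_n|}{q_n}\,|r-s\alpha_{n+1}|\longrightarrow p^{-k}|f_x(z)| .
\]
Therefore $\varepsilon\le p^{-k}|f_x(z)|$. This bounds $k$, so $z\wedge v\neq0$, and the largest admissible $k$ gives \eqref{lower}.
\end{proof}

The next lemma is a $p$-adic form of the isolation argument of Cassels and Swinnerton-Dyer \cite{CS}.

\begin{lemma}\label{isolation}
Let $(x,v)\in Y$. Assume that $v_1/v_2$ is a root of an irreducible quadratic polynomial over $\Q$ whose complex roots $\xi,\xi'$ are real. Then $\theta^+(x)\in\{\xi,\xi'\}$.
\end{lemma}

\begin{proof}
Write $\theta^\pm=\theta^\pm(x)$ and suppose that $\theta^+\notin\{\xi,\xi'\}$. Then $\rho=(\theta^+-\xi)/(\theta^+-\xi')$ is a non-zero real number.

Let $K=\Q(\xi)$, with ring of integers $\mathcal O$ and conjugation $\gamma\mapsto\gamma'$. There is an embedding $\iota:K\to\Q_p$ with $\iota(\xi)=v_1/v_2$. So $p\mathcal O=\mathfrak p\mathfrak p'$ with $\mathfrak p\ne\mathfrak p'$, where $\mathfrak p$ is the prime defined by $\iota$. Choose a totally positive generator $\pi$ of some power $\mathfrak p^h$, $h\ge1$, and a totally positive unit $\eta>1$. Then $\pi\pi'=p^h$ and $|\iota(\pi)|_p=p^{-h}$. Choose also a non-zero $\kappa\in K$ such that $\kappa\mathcal O\subset\Z+\Z\xi$ and $\kappa/\kappa'$ has the sign of $\rho$. A suitable integer multiple of $1$ or of $\xi-\xi'$ will do.

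For $n\ge0$ and $m\in\Z$, write
\[
\gamma=\kappa\pi^n\eta^m=r-s\xi,\qquad z=(r,s)\in\Z^2\setminus\{0\}.
\]
We have $\gamma/\gamma'=(\kappa/\kappa')(\pi/\pi')^n\eta^{2m}$. No non-zero power of $\pi/\pi'$ is a unit, so $\log(\pi/\pi')/\log\eta$ is irrational. Consequently there is a sequence of pairs $(n,m)$ along which $\gamma/\gamma'\to\rho$. Along this sequence, the identity
\[
(\xi-\xi')(r-s\theta)=(\theta-\xi')\gamma-(\theta-\xi)\gamma'
\]
gives $r-s\theta^+=o(|\gamma'|)$ and $r-s\theta^-=O(|\gamma|)$. Hence $f_x(z)=o(|\gamma\gamma'|)=o(p^{hn})$. On the other hand,
\[
|z\wedge v|_p=|v_2|_p\,|\iota(\gamma)|_p\le|\iota(\kappa)|_p\,p^{-hn}.
\]
This contradicts \eqref{lower}.
\end{proof}

We combine this with $p$-adic interpolation of the powers of a matrix, a device already used in \cite{BDM,Ba}.

\begin{proposition}\label{invariant}
Let $(x,v)\in Y$ and let $C\in\GL_2(\Z)$ have infinite order. Assume that $C^jv\in V(x)$ for all $j\ge0$. Then $\theta^+(x)$ is a quadratic irrational, and some positive power of $C$ fixes both $v$ and $\theta^+(x)$.
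\end{proposition}

\begin{proof}
Replacing $C$ by a power, we may assume that $\det C=1$ and $C\equiv\Id\pmod{p^2}$. Then $C=\exp N$ for a matrix $N$ with entries in $p^2\Z_p$. The non-negative integers are dense in $\Z_p$ and $V(x)$ is closed, so $\exp(tN)v\in V(x)$ for all $t\in\Z_p$. In an affine chart around $v$, the map $t\mapsto\exp(tN)v$ is analytic, and its derivative at $0$ is a non-zero multiple of $Nv\wedge v$. If this derivative were non-zero, the inverse function theorem would show that $V(x)$ contains a neighbourhood of $v$, hence a rational point. Proposition \ref{ineq} forbids this. So $v$ is an eigenvector of $N$, and therefore of $C$.

The fixed points of $C$ are the zeros of a non-zero integral binary quadratic form of discriminant $(\tr C)^2-4$. This form is irreducible over $\Q$, because its zero $v$ is not rational. Its complex zeros are real, because $C$ has infinite order and so $|\tr C|\ge2$. Lemma \ref{isolation} concludes the proof.
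\end{proof}

\begin{proof}[Proof of Theorem \ref{lagrange}(i)]
Suppose that $y\in\Omega(\alpha)$ has period $m$. Put $W=y_1\ldots y_m$ and $A=M(W)$. The eigenvalues of $A$ have distinct absolute values, so $A$ has infinite order and all its positive powers have the same eigenvectors. Its real fixed points are $\theta^+(y)>1$ and $\theta^-(y)<0$. By \eqref{equiv} we have $AV(y)=V(y)$, so Proposition \ref{invariant} shows that $A$ fixes every point of $V(y)$. Since $\GL_2(\Z_p)$ is compact, there is a sequence $j_i\to\infty$ with $A^{j_i}\to\Id$ in this group.

Assume first that $\mathbf a$ is ultimately periodic. Then $a_{n+1}a_{n+2}\ldots=WWW\ldots$ for some $n$, and $u_{n+j_im}=A^{-j_i}u_n\to u_n$. So the rational point $u_n$ lies in $V(y)$, contrary to Proposition \ref{ineq}.

Otherwise, $\mathbf a$ contains arbitrarily high powers of $W$ followed by a block of length $m$ other than $W$. Passing to a limit, we find $x\in\Omega(\alpha)$ with $\ldots x_{-1}x_0=\ldots WWW$ and $x_1\ldots x_m\ne W$. Let $v\in V(x)$. Then
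\[
S^{-j_im}(x,v)=(\sigma^{-j_im}x,\,A^{j_i}v)\longrightarrow(y,v),
\]
so $v\in V(y)$ and $Av=v$. By Proposition \ref{invariant}, the positive number $\theta^+(x)$ is a fixed point of $A$. Hence $\theta^+(x)=\theta^+(y)$, which contradicts $x_1\ldots x_m\ne W$.
\end{proof}

Over a minimal subshift, the fibre $V(x)$ is determined by either half of $x$.

\begin{proposition}\label{halves}
Let $X\subset\Omega(\alpha)$ be a minimal subshift. If $x,y\in X$ and $x\sim y$, then $V(x)=V(y)$.
\end{proposition}

\begin{proof}
Fix $k\ge1$, and let $V_k(x)$ be the image of $V(x)$ in the finite set $\PP^1(\Z/p^k\Z)$. Since $Y$ is compact, the words $x\in X$ for which $V_k(x)$ contains a given element form a closed set. Hence $V_k(x')\subset V_k(x)$ for all $x'\in X$ close enough to $x$. It follows that the subset of $X$ on which $\mathrm{Card}\,V_k$ takes its least value is open. It is non-empty, and it is invariant by \eqref{equiv}, so it equals $X$. Thus $\mathrm{Card}\,V_k$ is constant, and $V_k$ is locally constant on $X$. By compactness there is $N$ such that $V_k(x)$ depends only on $x_{-N+1}\ldots x_N$.

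By \eqref{equiv},
\[
V_k(x)=M(x_1\ldots x_N)\,V_k(\sigma^Nx)=M(x_{-N+1}\ldots x_0)^{-1}\,V_k(\sigma^{-N}x).
\]
The first expression depends only on $x_1\ldots x_{2N}$, and the second only on $x_{-2N+1}\ldots x_0$. So $V_k$ is a function on the edges of $\mathcal G_{2N}(X)$ which takes equal values on edges with a common vertex. It is therefore constant on components, and $x\sim y$ implies $V_k(x)=V_k(y)$. As $k$ is arbitrary and the fibres are closed, $V(x)=V(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lagrange}(ii)]
Let $C=M_k(y)M_l(z)^{-1}$ be as in \eqref{gens}. By \eqref{equiv} and Proposition \ref{halves},
\[
CV(x)=CV(z)=M_k(y)V(\sigma^lz)=M_k(y)V(\sigma^ky)=V(y)=V(x).
\]
So $\Gamma(x)$ preserves the non-empty set $V(x)$. If $\Gamma(x)$ had an element of infinite order, then $\theta^+(x)$ would be quadratic by Proposition \ref{invariant}. The word $x_1x_2\ldots$ would be ultimately periodic, and $X$ would contain a periodic word, contrary to (i). Hence all elements of $\Gamma(x)$ have finite order. The kernel of $\GL_2(\Z)\to\GL_2(\Z/3\Z)$ is torsion-free, so $\Gamma(x)$ is finite.
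\end{proof}

\section{Homoclinic pairs and independence}

Two distinct two-sided words form a \emph{homoclinic pair} if they differ in only finitely many positions. This section is devoted to the following combinatorial statement.

\begin{theorem}\label{comb}
An infinite minimal subshift on a finite alphabet contains a homoclinic pair or has an infinite independence set.
\end{theorem}

Independence sets were constructed under other hypotheses in \cite{FGJO} for model sets and in \cite{FKY} for Toeplitz shifts. The subshifts without an infinite independence set are exactly the \emph{tame} ones \cite[Proposition 6.4]{KL}. We use the structure theorem for tame minimal systems, due to Huang \cite{Hu} and to Kerr and Li \cite{KL} (see also \cite{Gl}), in the following form.

\begin{thmHKL}
Let $X$ be a minimal subshift without an infinite independence set. Then the map $\phi$ from $X$ onto its maximal equicontinuous factor is almost one-to-one: there is $x^*\in X$ with $\phi^{-1}(\phi(x^*))=\{x^*\}$.
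\end{thmHKL}

We also need Rosenthal's dichotomy \cite{Ro}.

\begin{thmR}
For $k\ge1$, let $A_k^0$ and $A_k^1$ be disjoint subsets of a set $X$. There is an infinite set $K$ of indices with one of the following two properties.
\begin{itemize}
\item[(1)] No point of $X$ lies both in infinitely many $A_k^0$, $k\in K$, and in infinitely many $A^1_k$, $k\in K$.
\item[(2)] For every finite $F\subset K$ and every map $e:F\to\{0,1\}$, the set $\bigcap_{k\in F}A_k^{e(k)}$ is non-empty.
\end{itemize}
\end{thmR}

\begin{proof}[Proof of Theorem \ref{comb}]
Suppose that $X$ is infinite and minimal, and has neither a homoclinic pair nor an infinite independence set. Let $\phi$ and $x^*$ be as in Theorem HKL, and put
\[
\mathcal R=\{(x,y)\in X\times X:\phi(x)=\phi(y)\},\qquad \Delta=\{(x,y)\in X\times X:x_0\ne y_0\}.
\]
We let $\sigma$ act diagonally on pairs. The set $\mathcal R$ is closed and invariant, and $\Delta$ is compact. An infinite subshift is not equicontinuous, so $\phi$ is not injective, and $\mathcal R$ meets $\Delta$.

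Let $(x,y)\in\mathcal R$. By minimality, $\sigma^nx\to x^*$ along a sequence $n\to+\infty$, and also along a sequence $n\to-\infty$. Along these sequences every limit point of $\sigma^ny$ has the same image under $\phi$ as $x^*$, so $\sigma^ny\to x^*$. Therefore
\begin{equation}\label{gaps}
\text{$x$ and $y$ agree on arbitrarily long intervals in each half-line of $\Z$.}
\end{equation}

\emph{Step 1: a pair with many returns.}
By Zorn's lemma and the compactness of $\Delta$, there is a minimal element $\mathcal E$ among the closed invariant subsets of $\mathcal R$ which meet $\Delta$. Every point of $\mathcal E\cap\Delta$ has a dense orbit in $\mathcal E$. Fix $(x,y)\in\mathcal E\cap\Delta$ and put
\[
D=\{n\in\Z:x_n\ne y_n\}.
\]
This set contains $0$, and it is infinite since $(x,y)$ is not homoclinic. For $N\ge0$, let $O_N$ be the open set of pairs which coincide with $(x,y)$ on $[-N,N]$, and let
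\[
T_N=\{n\in\Z:\sigma^n(x,y)\in O_N\}.
\]
Then $0\in T_N\subset D$, and
\begin{equation}\label{copy}
n+i\in D\iff i\in D\qquad(n\in T_N,\ |i|\le N).
\end{equation}
The open sets $\sigma^{-j}O_N$, $j\in\Z$, cover the compact set $\mathcal E\cap\Delta$, so finitely many of them do. As $\sigma^n(x,y)\in\mathcal E\cap\Delta$ for $n\in D$, there is $c_N$ such that
\begin{equation}\label{near}
D\subset T_N+[-c_N,c_N].
\end{equation}
In particular, $T_N$ is infinite.

\emph{Step 2: two returns whose sum is far from $D$.}
We claim that for every $N$ there are $m,r\in T_N$ with
\begin{equation}\label{far}
[\,r+m-N,\ r+m+N\,]\cap D=\emptyset .
\end{equation}
The idea is that an infinite approximate subgroup of $\Z$ has bounded gaps (compare \cite{Fi}). Choose $m\in T_N$ with $|m|>N+c_N$, and suppose that \eqref{far} fails for all $r\in T_N$. By \eqref{near}, for each $r\in T_N$ there is then $r'\in T_N$ with $|r'-r-m|\le N+c_N$. The difference $r'-r$ is non-zero, has the sign of $m$, and is less than $2|m|$ in absolute value. Starting from $r=0$, we obtain an infinite strictly monotone sequence in $D$ with bounded steps. This contradicts \eqref{gaps}, and the claim follows.

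\emph{Step 3: prescribing the differences.}
We construct integers $m_1,m_2,\ldots$ such that, for every $k\ge0$ and every $J\subset\{1,\ldots,k\}$, there is $d_{k,J}\in D$ with
\begin{equation}\label{shatter}
d_{k,J}+m_i\in D\iff i\in J\qquad(1\le i\le k).
\end{equation}
Start with $d_{0,\emptyset}=0$. Given the data at stage $k$, choose $N$ so that all the integers $d_{k,J}$ and $d_{k,J}+m_i$ lie in $[-N,N]$. Take $m,r\in T_N$ as in \eqref{far}, and for $J\subset\{1,\ldots,k\}$ put
\[
m_{k+1}=m,\qquad d_{k+1,J\cup\{k+1\}}=d_{k,J},\qquad d_{k+1,J}=d_{k,J}+r .
\]
By \eqref{copy} with $n=r$, the new integers lie in $D$ and satisfy \eqref{shatter} for $i\le k$. By \eqref{copy} with $n=m$ we have $d_{k,J}+m\in D$, while $d_{k,J}+r+m\notin D$ by \eqref{far}. This completes the induction.

Now let $J$ be any set of positive integers. Shift $(x,y)$ by $d_{k,J\cap[1,k]}$, and take a limit point as $k\to\infty$. We get words $x^J,y^J\in X$ such that
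\begin{equation}\label{all}
x^J_{m_i}\ne y^J_{m_i}\iff i\in J\qquad(i\ge1).
\end{equation}
In particular, the $m_i$ are distinct.

\emph{Step 4: conclusion.}
For two distinct letters $a,b$, apply Theorem R to the sets $\{z\in X:z_{m_k}=a\}$ and $\{z\in X:z_{m_k}=b\}$. By compactness, property (2) would make $\{m_k:k\in K\}$ an infinite independence set. So (1) holds. Treating the finitely many pairs of letters in turn, and passing to a subsequence each time, we get an infinite set $K$ such that $(z_{m_k})_{k\in K}$ is eventually constant for every $z\in X$. This contradicts \eqref{all} when $J$ consists of every second element of $K$.
\end{proof}

\section{Low pattern complexity case}

\subsection{Auxiliary results}

Matrices act on $\PP^1(\R)=\R\cup\{\infty\}$ by M\"obius transformations. For irrational $\theta>1$ we have $M(w_1\ldots w_m)\theta=[w_1;w_2,\ldots,w_m,\theta]$. So, by uniqueness of continued fraction expansions, if $W\neq W'$ have the same length, then
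\begin{equation}\label{distinct}
M(W')M(W)^{-1}\in\SL_2(\Z)\setminus\{\pm\Id\}.
\end{equation}

\begin{lemma}\label{order}
Let $W=w_1\ldots w_m$ and $W'=w'_1\ldots w'_m$ be distinct words of positive integers. The matrix $C=M(W')M(W)^{-1}$ has infinite order in each of the following cases:
\begin{itemize}
\item[(1)] $m=1$;
\item[(2)] $|w_1-w_1'|\ge2$ and $|w_m-w'_m|\ge2$;
\item[(3)] $M(W)\equiv M(W')\pmod 2$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{distinct}, it is enough to show that $|\tr C|\ge2$. Put
\[
T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad E=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
so that $M(a)=T^aE$. In case (1), $C=T^{w_1'-w_1}$ has trace $2$. In case (3), the off-diagonal entries of $C$ are even, so the product of its diagonal entries is $1$ modulo $4$. Hence $\tr C\equiv2\pmod4$.

In case (2) we may assume that $m\ge2$. Put $H=EM(w_2\ldots w_{m-1})$, and define $H'$ in the same way from $W'$. Then $M(W)=T^{w_1}HT^{w_m}E$, so $C$ is conjugate to
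\[
C_0=T^iH'T^jH^{-1},\qquad i=w_1'-w_1,\quad j=w_m'-w_m .
\]
Let $I=J=(-1,1)$ if $m=2$, and let $I=(-2,0)$, $J=(0,2)$ if $m\ge3$. We claim that $H$ and $H'$ map $\PP^1(\R)\setminus I$ into $\overline J$. For $m=2$ both maps are $t\mapsto1/t$, and this is clear. For $m\ge3$ we have
\[
H(t)=\frac{rt+r'}{st+s'},
\]
where $r'/s'$ and $r/s$ are the last two convergents of $[0;w_2,\ldots,w_{m-1}]$. Thus $0\le r'\le r\le s$ and $\max\{1,r'\}\le s'\le s$. If $t\in[0,\infty]$, then $H(t)\in[0,1]$. If $t\le-2$, then $0\le r|t|-r'\le s|t|$ and $s|t|-s'\ge s|t|/2$, so $H(t)\in[0,2]$. The same holds for $H'$, which proves the claim.

Taking complements and closures, we see that $H^{-1}$ maps $\PP^1(\R)\setminus J$ into $\overline I$. The intervals $I$ and $J$ have length $2$, and $|i|,|j|\ge2$. So $T^j\overline I$ is disjoint from $I$, and $T^i\overline J$ is disjoint from $J$. Altogether, $C_0$ maps the closed arc $\PP^1(\R)\setminus J$ into itself. It therefore has a fixed point in $\PP^1(\R)$, which means that $|\tr C_0|\ge2$.
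\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{group} and Corollary \ref{local}]
Theorem \ref{group} follows from Theorem \ref{lagrange}(ii), since counterexamples are exceptional.

For the corollary, suppose that $x=LWR$ and $y=LW'R$ lie in $X$, both indexed so that $L$ ends at position $0$. Then $x\sim y$ and $\sigma^{|W|}x\sim\sigma^{|W'|}y$, so
\begin{equation}\label{member}
M(W')M(W)^{-1}\in\Gamma(x).
\end{equation}
In case (a) this puts the matrix of a non-empty word in $\Gamma(LR)$, and such a matrix has infinite order. In cases (b) and (c) we get an element of infinite order from Lemma \ref{order}. In case (d), by \eqref{distinct} and \eqref{member}, the image of $\Gamma(x)\cap\SL_2(\Z)$ in $\mathrm{PSL}_2(\Z)$ has at least four elements. It is then infinite, because finite subgroups of $\mathrm{PSL}_2(\Z)$ have order at most $3$. So Theorem \ref{group} applies in every case.
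\end{proof}

\begin{proof}[Proof of Theorem \ref{lagrange}(iii) and (iv)]
Assume that no two letters of $X$ differ by $1$. A homoclinic pair in $X$ can be written as $LWR$, $LW'R$, where $W$ and $W'$ have the same length, distinct first letters and distinct last letters. By \eqref{member} and Lemma \ref{order}(2), this contradicts (ii). So $X$ has no homoclinic pair. It is infinite by (i), and Theorem \ref{comb} gives (iii).

Now let $\widetilde X$ be a minimal subshift made of limit words of $\mathbf b$. Keeping the first coordinate of each letter maps it onto a minimal subshift contained in $\Omega(\alpha)$, so $\widetilde X$ is infinite by (i). Recall that
\[
\begin{pmatrix}p_k&p_{k-1}\\q_k&q_{k-1}\end{pmatrix}
=\begin{pmatrix}p_{k-1}&p_{k-2}\\q_{k-1}&q_{k-2}\end{pmatrix}M(a_k).
\]
Hence, for $\tilde x\in\widetilde X$ with first coordinate $x$, the letters $\tilde x_{k-1}$ and $\tilde x_k$ define a matrix $\Pi_k(\tilde x)\in\GL_2(\Z/2\Z)$, and
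\begin{equation}\label{rec}
\Pi_k(\tilde x)=\Pi_{k-1}(\tilde x)M(x_k).
\end{equation}
Suppose that $\tilde x,\tilde y$ form a homoclinic pair in $\widetilde X$. After a shift, there is $m\ge2$ such that they agree at all positions $k\le0$ and $k\ge m-1$. They then have the same $\Pi_0$ and the same $\Pi_m$. By \eqref{rec}, the words $W=x_1\ldots x_m$ and $W'=y_1\ldots y_m$ satisfy $M(W)\equiv M(W')\pmod2$. They are distinct, since otherwise \eqref{rec} would give $\tilde x=\tilde y$. Now \eqref{member} and Lemma \ref{order}(3) contradict (ii). So $\widetilde X$ has no homoclinic pair, and Theorem \ref{comb} gives (iv).
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{parity}]
Suppose that $(\alpha,p)$ is exceptional. Let $x$ be a limit word with no two letters differing by $1$, and let $X$ be a minimal subshift in its orbit closure. By Theorem \ref{lagrange}(iii), $X$ has an infinite independence set. On any $n$ positions of this set, the words of $X$ show at least $2^n$ patterns. Every block of $X$ occurs in $x$, and every block of $x$ occurs in $\mathbf a$. Hence
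\[
P^*(n,\alpha)\ge P^*(n,x)\ge2^n\qquad(n\ge1).
\]
This proves both assertions of Theorem \ref{main}. In the same way, Theorem \ref{lagrange}(iv) gives $P^*(n,\mathbf b)\ge2^n$ for all $n$, which proves Theorem \ref{parity}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{families}]
We may assume that $\alpha$ is badly approximable and, by Theorem \ref{lagrange}(i), that it has no periodic limit word. The word $\mathbf w$ is recurrent, so each of its blocks occurs infinitely often in $\mathbf a$. Thus the set $X$ of two-sided words all of whose blocks occur in $\mathbf w$ is contained in $\Omega(\alpha)$. In particular, $\mathbf w$ is not periodic.

Let $\mathbf w$ be of rank one. The exponents $s_{k,i}$ are bounded, since otherwise $X$ would contain a constant word. So every block of $\mathbf w$ recurs with bounded gaps, and $X$ is minimal. The finite sets $\Sigma_k=\{s_{j,i}:j\ge k,\ 1\le i\le r_j\}$ decrease with $k$. Each has at least two elements, because $\mathbf w$ is not periodic. So there are $s<t$ which lie in all of them. For $j\ge k$, the word $B_k$ is both a prefix and a suffix of $B_j$. Hence $B_kb^sB_k$ and $B_kb^tB_k$ occur in $\mathbf w$ for every $k$. Letting $k\to\infty$, we find words $Lb^sR$ and $Lb^tR$ in $X$, and Corollary \ref{local}(a) applies.

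Let $\mathbf w$ be Toeplitz with separated holes. Then $X$ is minimal, and there is a hole modulo every $n_k$. Given $N$, take $k$ so large that positions lying in holes modulo $n_k$ are more than $N$ apart. A hole contains two positions, both larger than $N$, which carry different letters. The blocks of length $2N+1$ centred at these positions differ only in their middle letter. By compactness, $X$ contains words $LaR$ and $LbR$ with $a\ne b$, and Corollary \ref{local}(b) applies.
\end{proof}

\end{document}
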